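\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\title{A short proof of Shoenfield inversion\\ for the bounded jump}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\conv}{\!\downarrow}
\newcommand{\res}{\mathbin{\upharpoonright\!\!\upharpoonright}}
\newcommand{\btl}{\leq_{bT}}
\newcommand{\ttl}{\leq_{tt}}
\newcommand{\es}{\emptyset}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Anderson and Csima that if
$\es^b \btl B \btl \es^{2b}$, then $B \equiv_{bT} A^b$ for some
$A \btl \es^b$. Here $A^b$ is the bounded jump of $A$, and $bT$ is
bounded Turing (weak truth-table) reducibility. We take $A$ to be the
image of $B$ under a busy beaver function, so there is no stage
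construction and no use of the Recursion Theorem. The proof shows more:
whenever $B \btl C^b$, there is an $A \btl C \oplus \es'$ with
$A^b \equiv_{tt} B \oplus \es'$. Finally, we use the same coding to give
a short proof of their theorem that, for $k \geq 2$, the sets reducible
to $\es^{kb}$ are the $\omega^k$-c.e.\ sets.
\end{abstract}

\section{Introduction}

A Turing reduction may consult its oracle arbitrarily far out. If we
require a computable bound on the numbers it asks about, we obtain
\emph{bounded Turing} ($bT$) reducibility, also called weak truth-table
reducibility. If we require that it halt on every oracle, we obtain the
still stronger \emph{truth-table} ($tt$) reducibility. One can ask how
much of the theory of the jump survives under these restrictions.

Jump inversion is a good test. Shoenfield \cite{Sh} showed that the jumps
of the Turing degrees below $\es'$ are exactly the degrees of the
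$\Sigma_2$ sets which compute $\es'$. Csima, Downey, and Ng \cite{CDN}
showed that the corresponding statements for the $tt$ and $bT$ degrees
are false. Anderson and Csima \cite{AC} then introduced the bounded jump
$A^b$, in which the use of the oracle is itself bounded, and recovered
Shoenfield's theorem: for every $B$ with $\es^b \btl B \btl \es^{2b}$
there is an $A \btl \es^b$ with $A^b \equiv_{bT} B$. Later, Anderson,
Csima, and Lange \cite{ACL} studied the associated low and high sets, and
Ng and Yu \cite{NY} proved that Sacks inversion fails for the bounded
jump.

The only proof of the inversion theorem known to us is the one in
\cite{AC}. It first shows that the iterates of the bounded jump match the
levels $\omega^k$ of the Ershov hierarchy, in order to obtain an
$\omega^2$-c.e.\ approximation to $B$. It then builds $A$ in stages with
movable markers. The injuries to the markers are counted in advance, and
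the Recursion Theorem supplies a system of indices whose size depends on
that count.

Our aim is to prove the theorem without any of these steps. We define one
increasing function $m$, in the manner of Rad\'o's busy beaver function
\cite{Rado}, and let $A = \{m(n) \mid n \in B\}$. Three reductions then
have to be checked, and each takes a paragraph. The argument also gives
inversion at every finite level, and inversion in the truth-table degrees.
The characterization of the Ershov hierarchy is no longer an ingredient,
and in Section \ref{sec:ershov} we derive it with the help of the same
coding.

We owe to \cite{AC} the idea of storing $B(n)$ at a position beyond the
convergent values $\varphi_i(x)$ for small $i$ and $x$. What is different
here is that the position is defined outright, without reference to the
index which $A^b$ will use to read it. This is possible because we ask
only for $B \ttl A^b$, which is enough for the theorem, whereas the
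construction in \cite{AC} arranges a $1$-reduction. A related connection
between the bounded jump and approximable use bounds appears in
\cite{NY}, where the c.e.\ bounded high sets are shown to be those which
compute $\es'$ with use bounded by an $\omega$-c.e.\ function.

\section{Notation}

Our notation is that of \cite{AC}; see Soare \cite{Soare} for background.
Fix acceptable enumerations $\varphi_i$ of the partial computable
functions and $\Phi_e$ of the Turing functionals, so that the
$s$-$m$-$n$ Theorem and the padding lemma are available. Finite sets are
given by canonical indices, and tuples are identified with their codes.

We write $A \res u$ for $\{n \in A \mid n \leq u\}$. When this is used as
an oracle, it makes no difference below whether a query above $u$ is
answered negatively or causes divergence.

We have $X \btl Y$ \emph{with bound} $f$ if $f$ is computable and some
procedure computes $X(n)$ from $Y$ while asking only about numbers
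$\leq f(n)$. Any larger computable function is also a bound. We have
$X \ttl Y$ if some procedure computes $X$ from $Y$ and halts on all inputs
and all oracles. This implies $X \btl Y$.

Every c.e.\ set is $1$-reducible to the halting set $\es'$. So $\es'$
answers a $\Sigma_1$ question with one query, at a position which is a
total computable function of the parameters of the question.

\section{The bounded jump}

\begin{definition}[Anderson and Csima \cite{AC}]
The bounded jump of $A$ is
$$A^b = \{ x \mid \exists i \leq x\, [\varphi_i(x)\conv \ \wedge\
\Phi_x^{A \res \varphi_i(x)}(x)\conv ] \}.$$
The result of applying this operator $k$ times is written $A^{kb}$.
\end{definition}

\begin{remark}\label{finite}
For finite sets $D$, the relation $x \in D^b$ is $\Sigma_1$ in $x$ and $D$.
\end{remark}

This is immediate from the definition. We need just one other property of
the bounded jump. It is implicit in \cite{AC}, and we include the proof.

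\begin{lemma}\label{read}
Let $A$ be any set.
\begin{enumerate}
\item If $\theta$ is partial computable, then
$\{z \mid \theta(z)\conv \ \wedge\ \theta(z) \in A\} \leq_1 A^b$.
\item Every c.e.\ set is $1$-reducible to $A^b$. In particular,
$\es^b \equiv_1 \es'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a computable $i$ with $\varphi_{i(z)}(x) = \theta(z)$ for all
$x$. Choose an injective computable $e$, with $e(z) \geq i(z)$ by padding,
such that $\Phi_{e(z)}$ computes $\theta(z)$, asks the oracle about this
one number, and halts iff the answer is yes. If $\theta(z)$ converges to
an element of $A$, then $i(z)$ witnesses $e(z) \in A^b$. Conversely, if
$e(z) \in A^b$, then $\theta(z)$ converges to an element of some
$A \res u$, and so of $A$.

(2) Let $W$ be c.e.\ and let $\varphi_i$ be total. Choose an injective
computable $e$, with $e(z) \geq i$, such that $\Phi_{e(z)}$ makes no
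queries and halts iff $z \in W$. Then $z \in W \iff e(z) \in A^b$. The
last assertion follows since $\es^b$ is c.e.
\end{proof}

\section{Inversions}\label{sec:inv}

We prove the inversion theorem in the following form. The theorem of
Anderson and Csima will follow by taking $C = \es^b$.

\begin{theorem}\label{main}
Let $B \btl C^b$. Then there is a set $A \btl C \oplus \es'$ such that
$A^b \equiv_{tt} B \oplus \es'$.
\end{theorem}

For the proof, we will move the $n$-th bit of $B$ to a position $m(n)$
which is very large but has a short description. Since it is large, a
reduction on input $m(n)$ may see all of $C$ that is needed to find
$B(n)$. Since it has a short description, $A^b$ and $B \oplus \es'$ can
refer to it without making large queries.

\begin{proof}
Let $B \btl C^b$ with a strictly increasing bound $f$, so $f(n) \geq n$.
Let
$$P_n = \{(i,x) \mid i \leq x \leq f(n)\}, \qquad
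H_n = \{(i,x) \in P_n \mid \varphi_i(x)\conv\}.$$
For finite sets $F$ of pairs, define the partial computable function
$$\theta(n,F) = n + \sum_{(i,x) \in F \cap P_n} \varphi_i(x).$$
We set
$$m(n) = \theta(n,H_n), \qquad A = \{ m(n) \mid n \in B\}.$$

The function $m$ is total and strictly increasing, and
$m(n) = \theta(n,H_y)$ whenever $n \leq y$. If $x \leq f(n)$, then every
convergent $\varphi_i(x)$ with $i \leq x$ is a summand of $m(n)$. Hence,
for any set $D$,
\begin{equation}\label{local}
x \in D^b \iff x \in (D \res m(n))^b \qquad \text{whenever } x \leq f(n).
\end{equation}

\begin{lemma}
$B \oplus \es' \ttl A^b$.
\end{lemma}

\begin{proof}
We have $\es' \leq_1 A^b$ by Lemma \ref{read}(2). So, given $n$, we can
read $H_n$ from $A^b$ with one query for each pair in $P_n$. Now
$n \in B$ iff $\theta(n,H_n) \in A$, and by Lemma \ref{read}(1) one more
query to $A^b$ decides this. The procedure never evaluates $\theta$, and
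it halts on every oracle.
\end{proof}

\begin{lemma}
$A^b \ttl B \oplus \es'$.
\end{lemma}

\begin{proof}
Given $x$, read $H_x$ from $\es'$ and $B \res x$ from $B$. Since $m$ is
strictly increasing,
$$A \res m(x) = \{\theta(n,H_x) \mid n \in B \res x\}.$$
By (\ref{local}), $x \in A^b$ iff the following statement holds for
$F = H_x$ and $E = B \res x$:
$$\theta(n,F)\conv \text{ for all } n \in E, \quad\text{and}\quad
x \in \{\theta(n,F) \mid n \in E\}^b.$$
By Remark \ref{finite}, this statement is $\Sigma_1$ in $x$, $F$, and $E$,
so one more query to $\es'$ decides it. Again the procedure halts on every
oracle.
\end{proof}

\begin{lemma}
$A \btl C \oplus \es'$.
\end{lemma}

\begin{proof}
Given $y$, read $H_y$ from $\es'$ and compute $m(0), \ldots, m(y)$. If $y$
is not on this list then $y \notin A$, since $m(n) \geq n$. Otherwise
$y = m(n)$ for some $n \leq y$, and $A(y) = B(n)$. To compute $B(n)$ it
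suffices to know $C^b \res f(n)$. By (\ref{local}), we obtain this by
reading $D = C \res y$ and asking $\es'$, for each $x \leq f(n)$, whether
$x \in D^b$.

We have used $C$ only up to $y$. Each question put to $\es'$ concerns
either a pair in $P_y$, or a pair $(x,D)$ with $x \leq f(y)$ and
$D \subseteq \{0,\ldots,y\}$. These possible questions form a finite list
computable from $y$, so the use is computably bounded.
\end{proof}

The three lemmas prove the theorem.
\end{proof}

\begin{cor}\label{shoenfield}
Let $k \geq 1$ and $\es^b \btl B \btl \es^{(k+1)b}$. Then there is a set
$A \btl \es^{kb}$ with $A^b \equiv_{bT} B$. If $\es^b \ttl B$, then also
$A^b \equiv_{tt} B$.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} with $C = \es^{kb}$. By Lemma \ref{read}(2) we
have $\es' \leq_1 C$, so $A \btl C$. Since $\es' \equiv_1 \es^b$, we have
$B \oplus \es' \equiv_{bT} B$, and $B \oplus \es' \equiv_{tt} B$ if
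$\es^b \ttl B$.
\end{proof}

The case $k = 1$ is the inversion theorem of \cite{AC}. It is remarked
there that the original construction does not adapt to give
$A^b \ttl B$. By Lemma \ref{read}(2), that conclusion requires
$\es^b \ttl B$, and the corollary shows that this is the only obstacle.

\section{Ershov Hierarchy}\label{sec:ershov}

We now turn to the other principal result of \cite{AC}. Nothing in this
section is needed for the inversion theorem.

Ordinals below $\omega^\omega$ are coded by their Cantor normal forms. A
set $X$ is \emph{$\omega^k$-c.e.}\ if there is a partial computable
$\psi : \omega \times \omega^k \to \{0,1\}$ such that, for each $n$, the
function $\psi(n,\cdot)$ has nonempty domain and takes the value $X(n)$ at
the least element of its domain. As in \cite{AC}, we start from the
classical fact that $X \btl \es'$ iff $X$ is $\omega$-c.e.\ (see Nies
\cite[Section 1.4]{Nies}).

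\begin{theorem}[Anderson and Csima \cite{AC}]\label{ershov}
Let $k \geq 2$. The conditions $X \btl \es^{kb}$, $X$ is
$\omega^k$-c.e., and $X \leq_1 \es^{kb}$ are equivalent.
\end{theorem}

The theorem follows by induction from the classical fact and the next two
lemmas. In both we follow \cite{AC} in dividing $\omega^{k+1}$ into blocks
of length $\omega^k$.

For the first lemma, Theorem \ref{main} takes us down one jump, and we
spend one block on each guess at $H_n$. This replaces the calculations
with commutative sums of ordinals in \cite{AC}.

\begin{lemma}
Let $k \geq 1$, and suppose every set $bT$-reducible to $\es^{kb}$ is
$\omega^k$-c.e. Then every $B \btl \es^{(k+1)b}$ is $\omega^{k+1}$-c.e.
\end{lemma}

\begin{proof}
Take $P_n$, $H_n$, $\theta$, and $A$ from the proof of Theorem \ref{main},
with $C = \es^{kb}$. Then $A \btl C \oplus \es' \btl C$, so some $\psi$
witnesses that $A$ is $\omega^k$-c.e. Enumerate $H_n$ uniformly in $n$,
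and let $F_{n,j}$ consist of the first $j$ elements to appear. Thus
$F_{n,j}$ is a partial computable function of $(n,j)$, defined iff
$j \leq |H_n|$. For $j \leq |P_n|$ and $\alpha < \omega^k$, let
$$\chi\big(n,\ \omega^k \cdot (|P_n| - j) + \alpha\big)
= \psi\big(\theta(n,F_{n,j}), \alpha\big),$$
and leave $\chi$ undefined elsewhere. The least ordinal at which
$\chi(n,\cdot)$ converges has $j = |H_n|$, and the value there is
$A(\theta(n,H_n)) = B(n)$.
\end{proof}

For the second lemma, we collect all the blocks into a single
$\omega^k$-c.e.\ set. As in \cite{AC}, the bounded quantifier in the
definition of the jump then selects a sufficient use.

\begin{lemma}
Let $k \geq 1$, and suppose every $\omega^k$-c.e.\ set is $bT$-reducible
to $\es^{kb}$. Then every $\omega^{k+1}$-c.e.\ set $X$ satisfies
$X \leq_1 \es^{(k+1)b}$.
\end{lemma}

\begin{proof}
Let $C = \es^{kb}$, and let $\psi$ witness that $X$ is
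$\omega^{k+1}$-c.e. Call $(n,j)$ \emph{active} if
$\psi(n,\omega^k \cdot j + \alpha)\conv$ for some $\alpha < \omega^k$.
List the active pairs effectively and without repetition as $(n_z,j_z)$,
$z \in \omega$, and choose a computable $g$ such that $(n,g(n))$ is always
active. The function
$(z,\alpha) \mapsto \psi(n_z,\omega^k \cdot j_z + \alpha)$ witnesses that
some set $Y$ is $\omega^k$-c.e. Let
\begin{align*}
Z &= \{z \in Y \mid \text{no pair $(n_z,j)$ with $j < j_z$ is active}\},\\
S_n &= \{z \mid n_z = n \ \wedge\ j_z \leq g(n)\}.
\end{align*}
The sets $S_n$ are finite and uniformly c.e. The least active block for
$n$ determines $X(n)$, so $n \in X$ iff $S_n$ meets $Z$.

We have $Z \btl Y \oplus \es' \btl C$. Let $u$ be a bound for the
reduction of $Z$ to $C$. By Lemma \ref{read}(2), $C$ has an infinite
c.e.\ subset, so by increasing $u$ we may assume that all its values lie
in $C$. Choose a computable $i$ such that $\varphi_{i(n,j)}$ is constantly
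$u(z)$ when $(n,j) = (n_z,j_z)$. Choose an injective computable $e$, with
$e(n) \geq i(n,j)$ for all $j \leq g(n)$, such that $\Phi_{e(n)}$ acts as
follows. For each $z$ enumerated into $S_n$, it asks whether $u(z)$ is in
the oracle, and if so it runs the reduction on input $z$. It halts when
one of these runs has output $1$.

With an oracle $C \res v$, the reduction is run on $z$ only if
$u(z) \leq v$, in which case it returns $Z(z)$. So if $e(n) \in C^b$, then
$S_n$ meets $Z$. Conversely, suppose $S_n$ meets $Z$, and let
$v = \max\{u(z) \mid z \in S_n\}$. With oracle $C \res v$, the procedure
asks nothing above $v$ and halts. Since $v = \varphi_{i(n,j)}(e(n))$ for
some $j \leq g(n)$, we have $e(n) \in C^b$. Thus $e$ is a $1$-reduction of
$X$ to $C^b$.
\end{proof}

\section{Further Study}

The set $A$ of Section \ref{sec:inv} need not be c.e., and by the theorem
of Ng and Yu \cite{NY} no other choice of $A$ can always be c.e. It would
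be interesting to have an equally direct description of the sets $B$ which
are $bT$-equivalent to the bounded jump of a c.e.\ set. One could also ask
whether the coding used here gives inversion theorems for transfinite
iterates of the bounded jump.

\end{document}
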